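\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\def\endpf{\hfill$\triangle$}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\begin{document}
\title{Isotropic Subbundles and the Projective Bundle Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{s.intro}
In this paper we give a short proof of the theorem of Edidin and Graham
\cite[Theorem 1]{EG} on two maximal isotropic subbundles $E$ and $F$ of
a vector bundle $V$ with nondegenerate quadratic form. The theorem says
that $c_i(E)+c_i(F)$ is divisible by 2, functorially in the base, and
that $c_n(E)=\pm c_n(F)$ when $V$ has rank $2n$. The second assertion
was conjectured by Fulton. We work, as they do, in integral operational
Chow cohomology, with a possibly singular base over any field.
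Characteristic 2 needs no separate treatment.

The idea is to compute on $\P(E)$. Let $h$ be the hyperplane class and
let $\gamma$ be the class of $\P(F)$ in the quadric bundle $Q$.
Intersecting $\P(F^\perp)$ with $Q$ shows that
$$h^n+c_1(F^*)h^{n-1}+\cdots+c_n(F^*)$$
equals $2h\gamma$ or $2\gamma$, according as the rank of $V$ is even or
odd. Now restrict to $\P(E)$. There $\gamma$ is a polynomial in $h$, and
all relations on $h$ are multiples of
$h^n+c_1(E)h^{n-1}+\cdots+c_n(E)$. Comparing coefficients gives the
theorem (Theorem \ref{t.main}). The existence of Stiefel-Whitney and
Euler classes \cite[Theorem 2]{EG} then follows by descent
(Theorem \ref{t.classes}).

The proof in \cite{EG} goes in the other direction, pushing
$[\P(E)]-[\P(F)]$ forward to $\P(V)$. It first needs generators for
$A_*Q$, which come from the cell decomposition of a split quadric, the
Zariski local triviality of $Q$, and Noetherian induction. It also needs
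to know when two rulings have the same class, and it treats opposite
families by a second comparison. Anderson's extension to $K$-theory
\cite[Appendix B]{A2} likewise compares the two classes on $Q$, and the
work on square root Euler classes in \cite{OT} and \cite{KP} takes the
theorem from \cite{EG}. Our argument uses no description of the Chow
groups of a quadric or of a quadric bundle. One formula covers both
ranks and both families, and the required halves are operational and
functorial by construction.

Section \ref{s.prelim} fixes notation and recalls standard facts.
Section \ref{s.chern} contains the proof of the main theorem, and
Section \ref{s.classes} deduces the existence of the characteristic
classes.

{\bf Sources.} Bringing in the quadric bundle is the idea of Edidin and
Graham. The identity above, which we prove as Lemma \ref{l.quadric}, is
also known. It occurs among the relations presenting $A^*Q$ in
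\cite[Theorem 7]{EG} for even rank and in \cite[Theorem B.1]{A1} for odd
rank, and our derivation in odd rank is essentially that of
\cite[Section 7.2]{HIMN}. Anderson and Fulton \cite[Appendix B]{AF} pull
back classes from $Q$ to compute degeneracy loci, relying on the
presentation of $A^*Q$. What I have not found elsewhere is that the
identity alone, restricted to $\P(E)$, proves the theorem. The descent
in Section \ref{s.classes} follows \cite{EG} and rests on work of Gillet
and Kimura.

\section{Preliminaries} \label{s.prelim}
Schemes are of finite type over a field, and varieties are integral.
Pullbacks of bundles and of classes are usually not marked.

\medskip

{\bf Chow cohomology.} We write $A^*X$ for the operational Chow ring of
\cite[Chapter 17]{Fulton}. Its elements act on $A_*Y$ for every
$Y\rightarrow X$, commuting with proper pushforward, flat pullback and
Gysin maps. The ring $A^*(X;R)$ is defined in the same way using
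$A_*Y\otimes R$. We need two general facts. For smooth $X$ they are
Poincar\'e duality and the usual projective bundle theorem.

\medskip

(A) Let $Z\rightarrow X$ be smooth of constant relative dimension.
Composition with flat pullback identifies $A^*Z$ with the bivariant
group $A^*(Z\rightarrow X)$ \cite[Proposition 17.4.2]{Fulton}. Thus a
class in $A^*Z$ is determined by its values on the cycles $[Z_Y]$, where
$Y$ runs over varieties mapping to $X$. Moreover, a closed subscheme
$S\subset Z$ which is smooth of constant relative dimension over $X$ has
a class $\gamma\in A^*Z$ with $\gamma\cap[Z_Y]=[S_Y]$ for all such $Y$.
This class commutes with base change on $X$.

\medskip

(B) Let $E$ be a bundle of rank $n$ on $X$, let $\P(E)$ be the bundle of
lines in $E$, and put $h=c_1(\O(1))$. Then $A^*\P(E)$ is a free
$A^*X$-module with basis $1,h,\ldots,h^{n-1}$, and
\begin{equation} \label{e.pb}
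\sum_{i=0}^n c_i(E)h^{n-i}=0.
\end{equation}
This follows from (A) and \cite[Theorem 3.3(b), Remark 3.2.4]{Fulton}.

\medskip

{\bf Quadratic forms.} Let $V$ have rank $N=2n$ or $2n+1$. We omit the
trivial case $n=0$. A quadratic form $q$ on $V$ is {\em nondegenerate}
if on each geometric fiber it can be written as $\sum_{i=1}^n x_iy_i$ or
$\sum_{i=1}^n x_iy_i+z^2$. The divisor $Q\subset\P(V)$ defined by $q$ is
then smooth over $X$. A {\em maximal isotropic subbundle} is a subbundle
$F$ of rank $n$ on which $q$ vanishes.

For such an $F$, the bilinear form of $q$ gives a surjection
$V\rightarrow F^*$ with kernel $F^\perp\supset F$. If $N$ is even, then
$F^\perp=F$. If $N$ is odd, then $F^\perp/F$ is a line bundle on which
$q$ induces a nowhere vanishing form, so its square is trivial. Putting
$l=c_1(V)$, we have in both cases
\begin{equation} \label{e.quot}
c(V/F)=(1+l)\,c(F^*),\qquad 2l=0,
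\end{equation}
and $l=0$ when $N$ is even.

When $N$ is even, the maximal isotropic subspaces of a geometric fiber
fall into two families. Two of them belong to the same family exactly
when their intersection has dimension congruent to $n$ mod 2. For two
subbundles this parity is locally constant on $X$; see \cite{D} for
these classical facts in any characteristic. When $N$ is odd there is
one family.

\section{Chern Classes of Two Isotropic Subbundles} \label{s.chern}
This section proves the main result of \cite{EG}.

\begin{thm} \label{t.main}
Suppose $X$ is connected and $V\rightarrow X$ has rank $N=2n$ or $2n+1$
and carries a nondegenerate quadratic form. Given maximal isotropic
subbundles $E$ and $F$, put $\epsilon=1$ if they belong to the same
family and $\epsilon=-1$ otherwise.

$(a)$ The sums $c_i(E)+c_i(F)$ and $c_i(V/E)+c_i(V/F)$ have halves $c_i$
and $d_i$ in $A^iX$ whose formation commutes with every pullback
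$X'\rightarrow X$.

$(b)$ With $d=N-n$, we have $c_d(V/E)=\epsilon\, c_d(V/F)$.

$(c)$ When $N=2n$, we have $c_n(E)=\epsilon\, c_n(F)$.
\end{thm}
Proof: Let $\gamma\in A^{d-1}Q$ be the class of $\P(F)$ given by (A).

\begin{lemma} \label{l.quadric}
In $A^*Q$,
$$\sum_{i=0}^n c_i(F^*)h^{n-i}=
\begin{cases} 2h\gamma & \text{if } N=2n,\\
2\gamma & \text{if } N=2n+1.\end{cases}$$
\end{lemma}
Proof of Lemma \ref{l.quadric}: By (A) we may assume that $X$ is a
variety and evaluate both sides on $[Q]$. The left side is
$c_n(F^*\otimes\O(1))$. On $\P(V)$, the composite
$\O(-1)\rightarrow V\rightarrow F^*$ is a regular section of
$F^*\otimes\O(1)$ with zero scheme $\P(F^\perp)$. Hence
$c_n(F^*\otimes\O(1))\cap[\P(V)]=[\P(F^\perp)]$. Intersection with the
Cartier divisor $Q$ commutes with Chern classes, so
$$c_n(F^*\otimes\O(1))\cap[Q]=Q\cdot[\P(F^\perp)]\quad\text{in }A_*Q.$$
If $N$ is even, then $\P(F^\perp)=\P(F)$ lies in $Q$, and the right side
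is $c_1(\O(2))\cap[\P(F)]$. If $N$ is odd, then $q$ on $F^\perp$ is
locally a unit times the square of a linear equation for $F$, and the
right side is $2[\P(F)]$. \endpf

\medskip

Restrict to $\P(E)\subset Q$. By (B) there are unique classes
$a_i\in A^iX$ with
$$\gamma|_{\P(E)}=
\begin{cases}
a_0h^{n-1}+a_1h^{n-2}+\cdots+a_{n-1} & \text{if } N=2n,\\
a_1h^{n-1}+a_2h^{n-2}+\cdots+a_n & \text{if } N=2n+1.
\end{cases}$$
They commute with base change because $\gamma$ does. Set $a_n=0$ in the
first case and $a_0=0$ in the second. In both cases the lemma becomes
$$\sum_{i=0}^n\bigl(c_i(F^*)-2a_i\bigr)h^{n-i}=0
\quad\text{in }A^*\P(E).$$
Subtracting $1-2a_0$ times (\ref{e.pb}) cancels the term in $h^n$. The
lower powers of $h$ are independent, so
\begin{equation} \label{e.main}
c_i(F^*)=(1-2a_0)\,c_i(E)+2a_i\qquad(0\leq i\leq n).
\end{equation}

Part (a) is now explicit. By (\ref{e.main}) and (\ref{e.quot}) we can
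take
$$c_i=\begin{cases} (1-a_0)c_i(E)+a_i & i\text{ even},\\
a_0c_i(E)-a_i & i\text{ odd},\end{cases}
\qquad d_i=(-1)^i(c_i-l\,c_{i-1}),$$
with $c_i=0$ for $i<0$ and $i>n$. If $N$ is odd, multiplying
(\ref{e.main}) by $l$ and using $2l=0$ gives
$l\,c_n(F^*)=l\,c_n(E^*)$, which is (b).

If $N$ is even, then (b) and (c) are equivalent by (\ref{e.quot}). Since
$a_n=0$, equation (\ref{e.main}) gives
\begin{equation} \label{e.top}
c_n(F^*)=(1-2a_0)\,c_n(E).
\end{equation}
It remains to show that $1-2a_0=(-1)^r$, where $r=\dim(E_x\cap F_x)$,
for then $c_n(F)=(-1)^{n-r}c_n(E)=\epsilon\,c_n(E)$. We find this sign
by applying (\ref{e.top}) to one example.

A class of degree zero multiplies the fundamental class of a variety by
an integer. Because it commutes with Gysin maps, this integer can be
read off at any regular closed point. So we may assume that $X$ is the
spectrum of a field $\kappa$. By linear algebra, $V$ has a basis
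$e_1,\ldots,e_n,f_1,\ldots,f_n$ in which $q=\sum x_iy_i$ and
$$E=\langle e_1,\ldots,e_n\rangle,\qquad
F=\langle e_1,\ldots,e_r,f_{r+1},\ldots,f_n\rangle.$$
Let $L$ be the hyperplane bundle on $\P^n_\kappa$, and put $t=c_1(L)$.
Give $\bigoplus_i(Le_i\oplus L^{-1}f_i)$ the form $\sum x_iy_i$, and
define subbundles $\tilde E$ and $\tilde F$ by the same two lists of
summands. The fiber at a rational point is $(V,E,F)$, so this family has
the same integer $a_0$. Here $c_n(\tilde E)=t^n$ and
$c_n(\tilde F^*)=(-1)^rt^n$. As $t^n$ generates
$A^n\P^n_\kappa\cong\Z$, equation (\ref{e.top}) forces
$1-2a_0=(-1)^r$. \endpf

\section{Existence of Stiefel-Whitney and Euler Classes} \label{s.classes}
We now let $V\rightarrow X$ be a bundle with nondegenerate quadratic
form which need not have a maximal isotropic subbundle. The following
notions are from \cite{EG}.

\begin{defn}
Consider all maps $f:Y\rightarrow X$ with $Y$ connected, and all maximal
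isotropic subbundles $E\subset f^*V$. Call $w_{2i}\in A^i(X;\Z/2\Z)$ a
{\em Stiefel-Whitney class} if $f^*w_{2i}$ is always the reduction of
$c_i(E)$. When $N=2n$, call $x\in A^nX$ an {\em Euler class} if $f^*x$
is always $\pm c_n(E)$.
\end{defn}

Let $p:G\rightarrow X$ be the closed subscheme of the Grassmann bundle
parametrizing maximal isotropic subbundles, and let $T\subset p^*V$ be
the tautological one. For $N=2n$, an {\em orientation} is a partition of
$G$ into open subschemes $G^+$ and $G^-$ which cut out the two families
on each geometric fiber. This amounts to a reduction of the structure
group to $SO(2n)$.

\begin{thm} \label{t.classes}
Suppose $V$ has maximal isotropic subbundles locally in the Zariski
topology, as it does when $(V,q)$ is Zariski locally trivial. Then $V$
has unique Stiefel-Whitney classes. If $N=2n$, each orientation
determines an Euler class $x$, and the opposite orientation gives $-x$.
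An orientation exists whenever $X$ is irreducible.
\end{thm}

{\bf Remark.} In \cite[Section 2]{EG} an orientation is taken to exist
for every Zariski locally trivial bundle of even rank. On a reducible
base it has to be assumed. Let $X$ be two projective lines meeting in
two nodes. Take the hyperbolic bundle $\O(1)\oplus\O(-1)$ on each line,
and glue so as to match the summands at one node and exchange them at
the other. The result is Zariski locally trivial, and $G$ is a connected
cycle of four lines. On the two lines over a component of $X$, the
bundle $T$ has degrees $1$ and $-1$. Thus neither $c_1(T)$ nor $-c_1(T)$
is a pullback, and there is no Euler class.

\medskip

Proof: We use the following case of descent for envelopes (\cite{G},
\cite[Theorem 2.3]{K}). We include a proof to make clear that it holds
with both choices of coefficients.

\begin{lemma} \label{l.descent}
Let $p:G\rightarrow X$ be a proper map with sections locally in the
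Zariski topology, and let $R=\Z$ or $\Z/2\Z$. If the two pullbacks of
$u\in A^*(G;R)$ to $G\times_XG$ agree, then $u=p^*x$ for a unique
$x\in A^*(X;R)$.
\end{lemma}
Proof of Lemma \ref{l.descent}: For every $Y\rightarrow X$ the sequence
$$A_*(G_Y\times_YG_Y)\xrightarrow{\,p_{1*}-p_{2*}\,}A_*G_Y
\xrightarrow{\,p_*\,}A_*Y\longrightarrow 0$$
is exact. To see this, choose for each subvariety $W\subset Y$ a
subvariety $W'\subset G_Y$ mapping birationally onto it, by closing up a
local section. Cycles lift by means of the $W'$, and so do divisors of
rational functions. Hence $p_*$ is onto, and a class in its kernel is
represented by a cycle $\sum m_B[B]$ whose pushforward is the zero
cycle. Writing $W=p(B)$, this cycle equals
$\sum m_B([B]-\deg(B/W)[W'])$, where the degree is zero if
$\dim W<\dim B$. Each difference is the image under $p_{1*}-p_{2*}$ of
the closed graph of the rational map $B\dashrightarrow W'$.

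The sequence stays exact after tensoring with $R$. So the formula
$x\cap p_*\beta=p_*(u\cap\beta)$, which any solution must satisfy,
defines operators on the groups $A_*Y\otimes R$. They commute with
proper pushforward, flat pullback and Gysin maps because $u$ and $p_*$
do. A map $Y\rightarrow G$ gives a section $s$ of $G_Y\rightarrow Y$,
and then $x\cap\alpha=p_*(u\cap s_*\alpha)=u\cap\alpha$. Thus $p^*x=u$.
\endpf

\medskip

Apply Theorem \ref{t.main} to the two pullbacks of $T$ on each connected
component of $G\times_XG$. By (a), the reduction of $c_i(T)$ mod 2
satisfies the hypothesis of the lemma, and so descends to a unique class
$w_{2i}$. By (c), so does the integral class equal to $c_n(T)$ on $G^+$
and to $-c_n(T)$ on $G^-$. Let $x$ be the class to which it descends.
Exchanging $G^+$ and $G^-$ changes its sign.

A maximal isotropic subbundle $E\subset f^*V$ is the pullback of $T$ by
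a lift $Y\rightarrow G$ of $f$. Therefore $f^*w_{2i}\equiv c_i(E)$ mod 2.
For connected $Y$ the lift lands in $G^+$ or in $G^-$, and accordingly
$f^*x=c_n(E)$ or $f^*x=-c_n(E)$.

Finally, over an open set where $V$ has a maximal isotropic subbundle,
its family and the opposite family give an orientation. If $X$ is
irreducible, choose the labels to agree at the generic point. The
overlaps are connected, so these local orientations glue. \endpf

\end{document}
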